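\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\nv{\mathbf{n}}
\def\rv{\mathbf{r}}
\def\Qv{\mathbf{Q}}
\def\Dv{\mathbf{\Delta}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\epsilon}
\def\sh{{\hat\sigma}}
\def\qe{q_{\text{eff}}}
\def\re{\mathbf{r}_{\text{eff}}}
\def\Span{\operatorname{span}}
\def\cone{\operatorname{cone}}
\def\rank{\operatorname{rank}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{Mixed Branches and Correlators in\\ Toric Gauged Linear Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the contribution of mixed Higgs--Coulomb vacua to the $A$-model
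correlators of an arbitrary toric GLSM, and we prove that the sum over all vacua
is the same rational function in every phase. This settles a conjecture of
Melnikov and Plesser. The isolated Coulomb vacua reproduce the correlators of
high degree if and only if no non-constant gauge invariant monomial leaves an
anomalous subgroup unbroken. The same formula gives the complete polar part of a
Calabi-Yau correlator along each component of the singular locus, and it bounds
the order of the pole by the dimension of a Higgs branch plus one.
\end{abstract}

\section{Introduction}

When a localized tachyon condenses on a non-supersymmetric orbifold \cite{APS},
the resolved space has fewer ground states than the orbifold had. In the Gauged
Linear Sigma Model (GLSM) \cite{W} the missing states are found at large values
of the vector multiplet scalars \cite{MM}. Melnikov and Plesser \cite{MP1} found
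that topological correlators behave in the same way. In a class of two-parameter
models they rewrote the instanton sums of \cite{MoP} as weighted sums over the
isolated Coulomb vacua. They conjectured that this can be done in any toric GLSM
that has both a pure Higgs phase and a phase with isolated Coulomb vacua.

In a sequel \cite{MP2} they derived the weight of a Coulomb vacuum for any rank
and genus, and they observed that in non-compact models a Higgs contribution must
be added for some correlators. They left open the contribution of \emph{mixed}
vacua, where one part of the gauge group is Higgsed and the rest is on its
Coulomb branch.

A good deal has been learned since. For compact models with nef anticanonical
class, and for the associated Calabi-Yau models, the instanton sums are evaluated
by the toric residue mirror theorem \cite{BM,SV,Bor,Karu}. With generic twisted
masses all vacua are isolated and the correlators are sums over them
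\cite{NS,CCP,BZ}; a proof for semi-positive quotients is given in \cite{Ont}.
Clingempeel, Le Floch and Romo \cite{CLR} located the mixed vacua of the massless
theory. Gu, Melnikov and Sharpe \cite{GMS} matched ultraviolet correlators with
Higgs plus Coulomb contributions in $U(1)$ models of hypersurfaces, where the
gauge group is too small for mixed vacua. Related decompositions of quantum
cohomology are established in \cite{GW,Iri,GYY}. To our knowledge there has been
no formula for the contribution of a general mixed vacuum to the massless GLSM
correlators, and the range of validity of the conjecture has not been determined.

We will prove three results.
\begin{itemize}
\item[-] Each vacuum contributes an explicit instanton sum for its light fields.
The total is independent of the phase, with no assumption on the rank, the
anomaly or the compactness of the model (Theorem \ref{t:vac}). The contribution
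is in general not the product of a Coulomb weight and a Higgs correlator, because
the heavy fields make the couplings of the light theory depend on its own
$\sigma$ fields.
\item[-] The conjecture of \cite{MP1} holds in high degree exactly when the
charges obey a simple linear condition (Theorem \ref{t:conj}). It holds for all
isolated orbifold singularities, in any dimension and with any number of
parameters. It fails, for infinitely many correlators, whenever the model
contains a tachyon whose fixed locus has positive dimension.
\item[-] The mixed vacua of an auxiliary anomalous model give the partial
fraction expansion of Calabi-Yau correlators (Theorem \ref{t:pole}). The known
denominator for these is the principal $A$-determinant \cite{CDS,BM}, whose
exponents are Euler numbers of Higgs branches \cite{APW}. We obtain every
coefficient of every pole, and exponents that depend only on dimensions.
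\end{itemize}
These are mathematical statements about instanton sums and vacuum equations. The
identification of those objects with the path integral is the standard one, and
we do not re-derive it.

Section \ref{s:GLSM} sets up the instanton sums and the vacua, and section
\ref{s:ex} presents a model where the Coulomb vacua do not suffice. We state the
general formula in section \ref{s:vac}. We apply it to the conjecture in section
\ref{s:conj} and to singularities in section \ref{s:pole}, and we close with some
remarks in section \ref{s:disc}. The longer arguments are in the appendices.

\section{Instantons and vacua of the toric GLSM} \label{s:GLSM}

\subsection{Phases and observables}
The model has gauge group $U(1)^u$, no superpotential, and $n$ chiral fields
$\phi_i$ whose charges $\Qv_i\in\Z^u$ span $\R^u$. We put $d=n-u$ and set the
renormalization scale to one. Instanton numbers $\nv$ lie in $L=\Z^u$, and we
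write
\begin{equation}
d_i=\la\nv,\Qv_i\ra,\qquad q^{\nv}=\prod_a q_a^{n_a},\qquad
r^a=-\log|q_a|,\qquad \Dv_S=\sum_{i\in S}\Qv_i .
\end{equation}
The anomaly $\Dv$ is the sum of all the charges. We call $q$ \emph{generic} if it
avoids a suitable algebraic hypersurface in $(\C^*)^u$.

A \emph{wall} is a cone generated by charges that do not span $\R^u$. For $\rv$
off the walls, let $\B(\rv)$ consist of the sets $B$ for which
$\Qv_B=\{\Qv_i\}_{i\in B}$ is a basis of $\R^u$ and $\rv\in\cone\Qv_B$. We put
$N_B=|\det\Qv_B|$. The classical Higgs branch is non-empty exactly when $\B(\rv)$
is. The components of the complement of the walls where this happens are open
convex cones, the \emph{phases}. A phase is \emph{ultraviolet} if its closure
contains $\Dv$. Every model has such a phase.

A set $J$ of fields is \emph{D-flat} if $\sum_{j\in J}c_j\Qv_j=0$ with all
$c_j>0$. Equivalently, $J$ is the set of fields in a gauge invariant monomial.
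The empty set is D-flat.

An observable is a polynomial in the symbols $\xi_1,\ldots,\xi_n$, where $\xi_i$
stands for the mass $\la\sigma,\Qv_i\ra$ of $\phi_i$ and represents the divisor
$\phi_i=0$. A monomial $\xi^k=\prod_i\xi_i^{k_i}$ is \emph{compactly supported}
if every non-empty D-flat set contains an $i$ with $k_i>0$. We use the same term
for linear combinations of such monomials. In a compact model this is no
restriction.

\subsection{The instanton sums}
For $\ell\in\Z^n$, let $\M(\ell)$ be the toric orbifold obtained as the quotient
of $\bigoplus_{\ell_i\ge0}\C^{\ell_i+1}$ at Fayet-Iliopoulos parameter $\rv$,
where the $i$-th summand has charge $\Qv_i$. Let
$\chi(\ell)=\prod_{\ell_i<0}\xi_i^{-\ell_i-1}$. For $\ell_i=d_i$ these are the
instanton moduli space $\M_\nv$ and the Euler class of \cite{MoP}. Inserting
$\xi^k$ forces $\phi_i$ to vanish to order $k_i$ at a point, so the instanton
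coefficient is
\begin{equation}\label{eq:coef}
\la\xi^k f\ra_{\nv}=\int_{\M(\ell)}\chi(\ell)\,f(\sigma),\qquad \ell_i=d_i-k_i .
\end{equation}
Here $f$ may be any function holomorphic at $\sigma=0$. The integral picks out
its Taylor coefficients of degree
\begin{equation}\label{eq:ghost}
d+\la\nv,\Dv\ra-|k|,\qquad |k|=\sum_ik_i .
\end{equation}

Twisted masses will serve as a tool in the proofs. We deform
$\xi_i=\la\sigma,\Qv_i\ra+\ep m_i$. The $m_i$ are fixed once, so that for
$\ep\neq0$ no set of $\xi_i$ with linearly dependent charges has a common zero.
For $f$ holomorphic in $(\sigma,\ep)$ define
\begin{equation}\label{eq:res}
\la\O f\ra_\nv(\ep)=\sum_{B\in\B(\rv)}\frac1{N_B}\oint
\prod_{j\in B}\frac{d\xi_j}{2\pi i}\;\O f\prod_i\xi_i^{-d_i-1},
\end{equation}
where each contour is a small torus around the point $\xi_B=0$. The following
standard fact is reviewed in appendix \ref{a:toric}.

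\begin{lemma}\label{l:loc}
If $\xi^k$ is compactly supported, then the space $\M(\ell)$ in
eqn.~(\ref{eq:coef}) is compact. Whenever that space is compact,
$\la\xi^kf\ra_\nv(\ep)$ is holomorphic at $\ep=0$, and its value there is given
by eqn.~(\ref{eq:coef}).
\end{lemma}

\subsection{Higgs, Coulomb and mixed vacua}
We follow the description of the vacua in \cite{CLR}. Divide the fields into a
heavy set $I$ and a light set $J$, and put
\begin{equation}
L_I=\{\nv\in L\,|\,d_j=0\text{ for all }j\in J\},\qquad \Lambda=L/L_I .
\end{equation}
Integrating out the heavy fields gives the equations
\begin{equation}\label{eq:heavy}
\prod_{i\in I}\xi_i^{d_i}=q^\nv\qquad\text{for all }\nv\in L_I .
\end{equation}
A \emph{vacuum} is a point $\sh\in\C^u$ that solves eqn.~(\ref{eq:heavy}) at
$\ep=0$, with $I=\{i\,|\,\xi_i(\sh)\ne0\}$. The point $\sh=0$ is the Higgs
vacuum, those with $J=\emptyset$ are the Coulomb vacua, and the others are mixed.
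For each $I$ there are as many equations as unknowns, so a generic $q$ has
finitely many vacua. A vacuum is \emph{reliable} if $|\xi_i(\sh)|\ge1$ for all
$i\in I$.

The fields in $J$ form a toric GLSM with instanton lattice $\Lambda$, which we
call the \emph{light model}. Its scalar $\sigma'$ is the image of $\sigma$ in
$\Lambda\otimes\C$. Its dimension and its Fayet-Iliopoulos parameter are
\begin{equation}\label{eq:reff}
e=|J|-\rank\Qv_J,\qquad
\re=\rv+\sum_{i\in I}\Qv_i\log|\xi_i(\sh)|\ \in\ \Span\Qv_J .
\end{equation}
We say that the vacuum is \emph{populated} if the Higgs branch of the light model
at $\re$ is non-empty.

The weight of a Coulomb vacuum found in \cite{MP2} is $1/H$, where
\begin{equation}\label{eq:H}
H=\prod_i\xi_i\;\det_{a,b}\Big(\sum_i\frac{Q_i^aQ_i^b}{\xi_i}\Big).
\end{equation}
We define $H_I$ by the same expression, with $i$ restricted to $I$ and with the
determinant taken over a basis of $L_I$.

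\section{An example: $\C^3/\Z_{6(1,1,3)}$} \label{s:ex}
Consider the charges
\begin{equation}
Q=\begin{pmatrix}1&1&0&-3&0\\0&0&1&1&-2\end{pmatrix},\qquad \Dv=(-1,0).
\end{equation}
The phase spanned by $\Qv_4$ and $\Qv_5$ is ultraviolet and describes
$\C^3/\Z_{6(1,1,3)}$. This orbifold has a line of $\C^2/\Z_{3(1,1)}$
singularities. Every non-constant invariant monomial contains $\phi_5$, so
$\O_b=\xi_5\,\xi_1^{b+2}$ is compactly supported. For $b\ge1$ the orbifold
instantons, which are summed in appendix \ref{a:inst}, give
\begin{equation}\label{eq:exUV}
\la\O_b\ra=\frac13\Big(\frac{-1}{27q_1}\Big)^b
\left[1-\Big(1-\frac1{4q_2}\Big)^{3b}\right].
\end{equation}

The Coulomb equations are $\sigma_1^2=q_1(\sigma_2-3\sigma_1)^3$ and
$\sigma_2-3\sigma_1=4q_2\sigma_2$. They have one solution with non-zero masses,
and there
\begin{equation}
\sigma_1=\frac{-1}{27q_1}\Big(1-\frac1{4q_2}\Big)^3,\qquad
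H=6\sigma_1^2\sigma_2,\qquad \frac{\O_b}H=-\frac{\sigma_1^b}3 .
\end{equation}
This accounts for the second term of eqn.~(\ref{eq:exUV}) only. A different
weight would not help: one vacuum gives one exponential in $b$, while the
correlator contains two.

The first term comes from a mixed vacuum with $I=\{1,2,4\}$. Here
eqn.~(\ref{eq:heavy}) gives $\sh_1=-1/(27q_1)$, $\sh_2=0$ and $H_I=3\sh_1^2$. The
light fields $\phi_3,\phi_5$ have charges $(1,-2)$. At low energies their Higgs
branch is a line with coordinate $\phi_5$, on which $\xi_5$ integrates to one. We
thus obtain $\sh_1^{b+2}/H_I=\sh_1^b/3$, which is the missing term.

\section{Correlators and the mixed branches} \label{s:vac}

\subsection{The contribution of a vacuum}
Let $\sh$ be a vacuum with $H_I(\sh)\ne0$. By the implicit function theorem,
eqn.~(\ref{eq:heavy}) determines $\sigma$ as a holomorphic function
$\sigma(\sigma',\ep)$ with $\sigma(0,0)=\sh$. We call its graph the \emph{sheet}
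of $\sh$. On the sheet the heavy $\xi_i$ and $H_I$ are functions of
$(\sigma',\ep)$, and so is
\begin{equation}
\qe^\nv=q^\nv\prod_{i\in I}\xi_i^{-d_i},
\end{equation}
which depends only on the class of $\nv$ in $\Lambda$. We define
\begin{equation}\label{eq:Y}
Y_\sh(\O)=\sum_{\nv\in\Lambda}
\left\la\frac{\O\;\qe^\nv(\sigma')}{H_I(\sigma')}\right\ra^{\text{light}}_\nv .
\end{equation}
The bracket is the intersection number of eqn.~(\ref{eq:coef}) for the light
model at $\re$, with $\ep=0$. It is well defined for a compactly supported
$\O=\xi^k$: the light factor $\xi_J^{k_J}$ is compactly supported in the light
model, and all the other factors are absorbed in $f$.

For $\sh=0$, eqn.~(\ref{eq:Y}) is the instanton sum of \cite{MoP}. For a Coulomb
vacuum it is $\O/H$. For a vacuum that is not populated it is zero.

Weak coupling requires more than staying away from the classical walls, since a
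vacuum can stop being reliable inside a phase. Let the \emph{depth} $D(q)$ be the
distance from $\rv$ to the union of the proper subspaces of $\R^u$ that are
spanned by vectors of the form $\Dv_S$. The depth grows without bound along any
ray outside finitely many hyperplanes.

Finally, for $\ep\ne0$ let a \emph{root} be a solution of
$\prod_i\xi_i^{d_i}=q^\nv$, $\nv\in L$, with all $\xi_i\neq0$. The sum
\begin{equation}\label{eq:T}
T(\O;q,\ep)=\sum_{\text{roots}}\frac{\O}{H}
\end{equation}
is the trace of a rational function under a generically finite map. It is
therefore rational in $(q,\ep)$, and it is regular off a hypersurface that does
not depend on $\O$. Its definition involves no choice of phase.

\begin{theorem}\label{t:vac}
For each toric GLSM there is a constant $D_0$ such that the following hold for
generic $q$ with $D(q)\ge D_0$.
\begin{itemize}
\item[(i)] At each reliable vacuum $H_I\ne0$, and $\re$ lies on no wall of the
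light model.
\item[(ii)] If $\O$ is compactly supported, then $T$ is regular at $\ep=0$, the
series (\ref{eq:Y}) converges absolutely at each reliable vacuum, and the
rational function $\la\O\ra=T(\O;q,0)$ satisfies
\begin{equation}\label{eq:main}
\la\O\ra=\sum_{\sh\ \mathrm{reliable}}Y_\sh(\O).
\end{equation}
\item[(iii)] For $|\ep|=1$ the number of roots is
$\sum_{\sh\ \mathrm{reliable}}\sum_{B\in\B(\re)}N_B$, where $\B$ and $N_B$ refer
to the light model.
\item[(iv)] In an ultraviolet phase, $\sh=0$ is the only reliable populated
vacuum. Hence $\la\O\ra$ is the ultraviolet instanton sum.
\end{itemize}
\end{theorem}

The proof is given in appendix \ref{a:proof}. It uses compact support only to
ensure that each term of eqn.~(\ref{eq:Y}), deformed as in eqn.~(\ref{eq:res}),
is holomorphic at $\ep=0$.

\subsection{The infrared} \label{ss:IR}
Start from a generic $q$ with $D(q)\geq D_0$ and follow the flow
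$q(t)^\nv=q^\nv\exp(t\la\nv,\Dv\ra)$. For large $t$ the point $q(t)$ is generic
and has at least the depth of $q$. The vacua move by $\sh\to\exp(t)\,\sh$, so all
of them become reliable, and $\re\to\re-t\Dv_J$.

A closed cone can contain $\re-t\Dv_J$ for arbitrarily large $t$ only if it
contains $-\Dv_J$. Moreover, $-\Dv_J\in\cone\Qv_J$ if and only if $J$ is D-flat,
and in that case $\cone\Qv_J=\Span\Qv_J$. For large $t$ we conclude that
\begin{itemize}
\item[-] a vacuum is populated if and only if its light set is D-flat;
\item[-] every $B\in\B(\re)$ has $-\Dv_J\in\cone\Qv_B$.
\end{itemize}
We call such points $q(t)$ \emph{infrared}. The infrared points of depth greater
than any given number are Zariski dense.

The term of eqn.~(\ref{eq:res}) labeled by $B$ vanishes unless $d_j\ge0$ for all
$j\in B$. At an infrared point, therefore, only instantons with
$\la\nv,\Dv_J\ra\le0$ contribute. From eqn.~(\ref{eq:ghost}) we obtain
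\begin{equation}\label{eq:nil}
Y_\sh(\xi^kf)=0\quad\text{if $f$ vanishes at $\sh$ to order greater than }
e-|k_J| .
\end{equation}

\section{When the Coulomb branch suffices} \label{s:conj}

\subsection{The criterion}
The conjecture of \cite{MP1} asserts that there are weights $Z(\sh)$ for which
\begin{equation}\label{eq:conj}
\la\O\ra=\sum_{\sh\ \text{Coulomb}}Z(\sh)\,\O(\sh).
\end{equation}
Exceptions in low degree are already known from \cite{MP2}. The question is
whether eqn.~(\ref{eq:conj}) holds for all observables of sufficiently high
degree. The answer depends on the condition
\begin{equation}\label{eq:A}
\Dv\in\Span\Qv_J\quad\text{for every non-empty D-flat set }J .
\end{equation}
It says that giving an expectation value to any non-constant invariant monomial
leaves a gauge group with no anomaly.

\begin{theorem}\label{t:conj}
(i) Suppose that eqn.~(\ref{eq:A}) holds. Then $\M_\nv$ is compact whenever
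$\la\nv,\Dv\ra\neq0$. For every homogeneous polynomial $\O$ of degree greater
than $d$, compactly supported or not, the instanton sum of any ultraviolet phase
is given by eqn.~(\ref{eq:conj}) with $Z=1/H$.

(ii) Suppose that eqn.~(\ref{eq:A}) fails, and let $q$ be an infrared point of
sufficiently large depth. Then for every choice of weights,
eqn.~(\ref{eq:conj}) fails for compactly supported monomials of arbitrarily high
degree.
\end{theorem}

\begin{proof}
(i) If $\M_\nv$ is not compact, there is a non-empty D-flat set $J$ with
$d_j\ge0$ for $j\in J$. The relation $\sum_Jc_jd_j=0$ forces these $d_j$ to
vanish, and eqn.~(\ref{eq:A}) gives $\la\nv,\Dv\ra=0$.

Let $\O$ have degree $s>d$. By homogeneity, $\la\O\ra_\nv(\ep)$ is a multiple of
$\ep^{s-d-\la\nv,\Dv\ra}$. It therefore vanishes at $\ep=0$ when
$\la\nv,\Dv\ra\le0$, and for the remaining $\nv$ it is holomorphic by Lemma
\ref{l:loc}. The term $\O/H$ of a Coulomb vacuum is also holomorphic at $\ep=0$.

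There are no populated mixed vacua in the infrared. Indeed, the light set of such
a vacuum would be D-flat, so $\Dv$ would vanish on $L_I\neq0$. The left side of
eqn.~(\ref{eq:heavy}) would then be invariant under rescaling $\sh$, and could
not take a generic value. It follows that the proof of Theorem \ref{t:vac}
applies to $\O$ both in an ultraviolet phase and in the infrared. In the former,
$T(\O;q,0)$ is the instanton sum. In the latter the Higgs term vanishes, since
only $\la\nv,\Dv\ra\le0$ occurs, and $T(\O;q,0)$ is the Coulomb sum. The Coulomb
sum is rational in $q$, so the two agree as rational functions.

(ii) We first show that every model with $\Dv\ne0$ has, for generic $q$, a
non-zero vacuum whose light set is D-flat. If not, $\sh=0$ would be the only
possible populated vacuum in the infrared. The number of roots is constant for
generic $(q,\ep)$. By Theorem \ref{t:vac}(iii) and (iv), the sum
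$\sum_{B\in\B(\rv)}N_B$ would then be the same in the infrared and the
ultraviolet. This contradicts Lemma \ref{l:vol} of appendix \ref{a:toric}.

Now let $J_0$ violate eqn.~(\ref{eq:A}), and let $I_0$ be its complement. The
model with fields $I_0$ and instanton lattice $L_{I_0}$ is anomalous. It
therefore has a vacuum $\sh\ne0$ whose light set $J_1$ is D-flat in that model.
This means that a positive combination of $\Qv_{J_1}$ lies in $\Span\Qv_{J_0}$.
Adding a large multiple of the positive relation on $J_0$ shows that
$J=J_0\cup J_1$ is D-flat in the full model. Thus $\sh$ is a mixed vacuum of the
full model, and it is populated in the infrared.

Choose $B\in\B(\re)$ and put $\O_B=\prod_{i\notin B}\xi_i$. This is compactly
supported because $\Qv_B$ is linearly independent. It has $|k_J|=e$, so
eqn.~(\ref{eq:nil}) and the same degree count give
\begin{equation}\label{eq:OB}
Y_\sh(\O_Bf)=f(\sh)\,\frac{\prod_{i\in I}\xi_i(\sh)}{H_I(\sh)}
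\Bigg[\frac1{N_B}+\sum_{\nv\ne0}\qe^\nv(0)\,
\Big\la\prod_{j\in J\setminus B}\xi_j\Big\ra_\nv^{\text{light}}\Bigg].
\end{equation}
Cauchy's estimate in eqn.~(\ref{eq:res}) shows that the coefficients grow at most
exponentially in $|\nv|$, at a rate independent of $q$. By Lemma \ref{l:scale} of
appendix \ref{a:proof}, $\re$ is far from the walls at large depth. The sum over
$\nv\ne0$ therefore tends to zero with increasing depth, and the square bracket
is non-zero.

Take a polynomial $f(\sigma)$ with $f(\sh)\ne0$ that vanishes to order $s>d$ at
every other vacuum, including the origin, and write it in terms of $u$
independent $\xi_i$. Every light model has $e\le d$, so eqns.~(\ref{eq:main}) and
(\ref{eq:nil}) give $\la\O_Bf\ra=Y_\sh(\O_Bf)\ne0$. The right side of
eqn.~(\ref{eq:conj}) is zero for any weights. Hence eqn.~(\ref{eq:conj}) fails
for one of the monomials of $\O_Bf$. These all have degree at least $s$, and $s$
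is arbitrary.
\end{proof}

\subsection{A few special cases}
\begin{itemize}
\item[-] \emph{Orbifolds.} Let $v_1,\ldots,v_d$ generate the cone of $\C^d/G$,
and let the other fields correspond to twisted sectors $v_j=\sum_la_{jl}v_l$,
with $0\le a_{jl}<1$. The D-flat sets are the complements of the faces of the
cone. The relation that defines $v_j$ has anomaly proportional to
$\sum_la_{jl}-1$. So eqn.~(\ref{eq:A}) holds if and only if every such $v_j$ on
the boundary of the cone is marginal, that is, $\sum_la_{jl}=1$. For an isolated
singularity this is automatic.
\item[-] \emph{Two parameters.} Let $u=2$ and $\Dv\neq0$, with no neutral fields.
Then eqn.~(\ref{eq:A}) fails exactly when two charges are antiparallel and are
not proportional to $\Dv$. This is the case in which the polynomial $P(\omega)$
of \cite{MP1} has a $q$-independent factor. Part (i) thus proves the
two-parameter conjecture of that paper in degrees above $d$. Part (ii) shows
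that, contrary to the expectation expressed there, the extra factor cannot simply
be discarded.
\item[-] \emph{More parameters.} For $u\ge3$ the formula can fail without any
antiparallel charges. An example is $\C^3/\Z_{9(1,4,3)}$ with the three sectors
$\frac19(3,3,0)$, $\frac19(1,4,3)$ and $\frac19(7,1,3)$. No two of its six
charges are proportional, but the first sector is a tachyon on the boundary of
the cone.
\end{itemize}

\section{Singularities of Calabi-Yau correlators} \label{s:pole}

\subsection{A partial fraction expansion}
Let us now take $\Dv=0$, so that every phase is ultraviolet. The fields
correspond to points of a polytope of dimension $d-1$. The complement $F$ of a
D-flat set $J$ is the set of points on a face, and $e$ is the codimension of that
face. For $F\neq\emptyset$, let $\nabla_F$ be the closure of the set of $q$ that
admit a vacuum with heavy set $F$. It is irreducible. It is also a proper
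subvariety, since these vacua come in continuous families related by rescaling.
When $\nabla_F$ is a hypersurface, its equation is the discriminant $\delta_F$ of
the face \cite{GKZ}. Otherwise we put $\delta_F=1$.

Single out any field, say $\phi_1$, and delete it. The resulting model, whose
quantities we mark with a dagger, has the same gauge group, dimension $d-1$ and
anomaly $-\Qv_1$. Put
\begin{equation}
q(a)^\nv=q^\nv a^{d_1},\qquad c=\sum_{i\ne1}\xi_i .
\end{equation}

\begin{theorem}\label{t:pole}
Let $\O=\xi^k=\xi_1^{k_1}\O^\dagger$ be a compactly supported monomial of degree
$d$. For generic $q$ in the infrared of the deleted model,
\begin{equation}\label{eq:pf}
\la\O\ra\big(q(a)\big)=\beta(q)+a^{k_1}\sum_{\sh}\ \sum_{p=0}^{e-|k_J|}
\frac{Y^\dagger_\sh\big(\O^\dagger\,(c(\sh)-c)^p\big)}{(a+c(\sh))^{p+1}} .
\end{equation}
Here $\sh$ runs over the populated vacua of the deleted model, and $\beta$ is
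independent of $a$.

The poles of $\la\O\ra$ in $(\C^*)^u$ lie on the hypersurfaces $\nabla_F$. If
$1\in F$, the polar part at a generic point of $\nabla_F$ comes from a single
$\sh$ in eqn.~(\ref{eq:pf}). The order of the pole along $\nabla_F$ is at most
\begin{equation}\label{eq:bound}
\max\big(0,\;1+e-|k_J|\big).
\end{equation}
Let $K=-\sum_{j\in J}\xi_j$. The bound is attained if $|k_J|\le e$ and the
classical intersection number $\int\xi_J^{k_J}K^{e-|k_J|}$ is non-zero in each
phase of the light model whose closure contains $-\Dv_J$.
\end{theorem}

\begin{proof}
The first step is a version of the quantum restriction formula of \cite{MoP}.
Take $\rv$ deep in an ultraviolet phase $\K$ of the deleted model. No
$B\in\B(\rv)$ of the full model contains the index $1$, because $\rv-t\Qv_1$ lies
in $\K$ for all $t\ge0$ and so meets no wall of the deleted model. The two models
therefore have the same bases, and every contributing instanton has $d_1\le0$.

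The monomial $\O^\dagger$ is compactly supported in the deleted model. If
$d_1<k_1$, the spaces $\M(\ell)$ of the two models coincide. Their Euler classes
differ by the factor $\xi_1^j=(-c)^j$, where $j=k_1-d_1-1$. By
eqn.~(\ref{eq:ghost}), the instantons with this value of $d_1$ are the only ones
that contribute to $\la\O^\dagger c^j\ra^\dagger$. The remaining instantons have
$d_1=k_1=0$, and their sum $\beta$ does not depend on $a$. For large $|a|$ we
find
\begin{equation}\label{eq:resolv}
\la\O\ra\big(q(a)\big)=\beta(q)+\sum_{j\ge0}a^{k_1-1-j}
\la\O^\dagger(-c)^j\ra^\dagger(q).
\end{equation}
This is the expansion at $a=\infty$ of a rational function of $(a,q)$. Its
coefficients are rational in $q$, so it remains valid for generic infrared $q$.
There we apply eqn.~(\ref{eq:main}) and, at each vacuum, expand
\begin{equation}
\frac1{a+c}=\sum_{p\ge0}\frac{(c(\sh)-c)^p}{(a+c(\sh))^{p+1}} .
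\end{equation}
The series terminates by eqn.~(\ref{eq:nil}). This proves eqn.~(\ref{eq:pf}).

By eqn.~(\ref{eq:heavy}), a vacuum of the deleted model at $q$ with
$c(\sh)=-a\ne0$ is the same thing as a vacuum of the full model at $q(a)$ with
$\xi_1=a$. So the poles of eqn.~(\ref{eq:pf}) at $a\ne0$ lie on the $\nabla_F$.
The charges span $\R^u$, so no hypersurface is invariant under $q\to q(a)$ for
every choice of deleted field. All poles of $\la\O\ra$ are therefore found in
this way.

To see that one vacuum is responsible for each pole, we use Kapranov's argument
\cite{Kap}. Differentiate the logarithm of eqn.~(\ref{eq:heavy}) along a family
of vacua with heavy set $F$. The result is linear in $\nv\in L_F$, so we may put
$\nv=\sh$. This gives
\begin{equation}\label{eq:conormal}
\sum_a\sh_a\,d\log q_a=\sum_{i\in F}d\xi_i=0 .
\end{equation}
By generic smoothness, every non-zero vacuum over a generic point of the
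hypersurface $\nabla_F$ is therefore conormal to it. Hence that vacuum is unique
up to scale, and the scale is fixed by $\xi_1=a$. The curve $q(a)$ has tangent
$\Qv_1$, and $\la\sh,\Qv_1\ra\ne0$, so it crosses $\nabla_F$ transversally. Since
infrared points are Zariski dense, we can arrange that it crosses at generic
points. The bound (\ref{eq:bound}) follows.

Finally, differentiate eqn.~(\ref{eq:heavy}) along the sheet of $\sh$, at fixed
$q$ and $\ep=0$, and again put $\nv=\sh$. We find $\sum_{i\in I}d\xi_i=0$ at
$\sh$, so $c(\sh)-c=K+O(\sigma'^2)$. For $p=e-|k_J|$ the numerator in
eqn.~(\ref{eq:pf}) is thus
\begin{equation}
\frac{\xi_I^{k_I}(\sh)}{H_I(\sh)}\sum_{\nv\in\Lambda}\qe^\nv(0)\,
\la\xi_J^{k_J}K^p\ra_\nv^{\text{light}} .
\end{equation}
As in eqn.~(\ref{eq:OB}), the sum approaches its classical term at large depth.
This proves the last assertion.
\end{proof}

The Yukawa couplings of a Calabi-Yau hypersurface of dimension $d-2$, defined by
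a reflexive polytope $P$, are correlators of this kind \cite{MoP}. They contain
the factor $-\xi_p^2$, where $\phi_p$ corresponds to the interior point of $P$.
That field is light for every proper face, so $|k_J|\ge2$. Up to a monomial in
$q$, the denominator of every such coupling therefore divides
\begin{equation}\label{eq:denom}
\delta_P\prod_{F\subsetneq P}\delta_F^{\;d-2-\dim F}.
\end{equation}
For a threefold, the discriminant of an edge appears at most twice and that of a
two-dimensional face at most once, whatever their multiplicities in the principal
$A$-determinant. The discriminant of a facet does not appear.

\subsection{An example: the octic}
The resolved octic in $\P^4_{1,1,2,2,2}$ has charges
\begin{equation}
Q=\begin{pmatrix}0&0&1&1&1&1&-4\\1&1&0&0&0&-2&0\end{pmatrix}.
\end{equation}
Take $\O=-\xi_7^2\xi_2^3$ and the edge $F=\{1,2,6\}$. The light model has charges
$(1,1,1,-4)$, and its infrared phase is the total space of $\O(-4)\to\P^2$. Here
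$e=3$, $|k_J|=2$ and $\int\xi_7^2K=-4$. The pole therefore has order exactly two,
although the multiplicity of $\delta_F$ in the principal $A$-determinant is
three.

Let us compute the whole polar part. We delete $\phi_1$ and use homogeneity to
set $q_2=1/4$, so that $a=4q_2(a)$. With $h=\sigma_1$, the sheet is
$4\sigma_2=(2\sigma_2-h)^2$. On it
\begin{equation}
\xi_2=1+h,\qquad \xi_6=-2-h,\qquad c=-1-h,\qquad H_I=2+3h
\end{equation}
up to terms of order $h^2$, and $\qe=q_1/\xi_6$. Only instanton numbers zero and
one contribute to eqn.~(\ref{eq:Y}), which becomes
\begin{equation}
Y_\sh^\dagger(\O^\dagger f)=\oint\frac{dh}{2\pi i}
\left(\frac4{h^2}+\frac{1024\,\qe}h\right)\frac{\xi_2^3f}{H_I}.
\end{equation}
With $x=256q_1$, eqn.~(\ref{eq:pf}) gives the polar part
\begin{equation}\label{eq:octic}
\frac2{(a-1)^2}+\frac{3-x}{a-1}.
\end{equation}
The exact coupling is known \cite{MoP,MP2}. In these variables it is
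\begin{equation}
\frac{a\,(1+a-x-3xa)}{(1-a)^2\,\big((1-x)^2-x^2a\big)},
\end{equation}
and its expansion at $a=1$ reproduces eqn.~(\ref{eq:octic}). The term $-x$ is an
instanton on the mixed branch. The term $3$ comes entirely from the dependence of
the heavy masses on $h$, and it would be lost if the mixed branch were treated as
a product.

\section{Discussion} \label{s:disc}

\subsection{Instanton sums outside the ultraviolet}
Outside the ultraviolet phases, the instanton sum is just the $\sh=0$ term of
eqn.~(\ref{eq:main}). This explains the relative sign between the smooth phase
sums and the Coulomb sums of degree three that was noticed in \cite{MP1}. In that
example the ultraviolet correlators of cubic polynomials in $\xi_4,\xi_5$ vanish,
and no mixed vacuum is populated in the infrared. The Higgs and Coulomb terms
must then cancel, poles included. The example also shows that the bound on the
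degree in Theorem \ref{t:conj}(i) cannot be lowered.

\subsection{Higher genus and other models}
A handle is represented by an insertion of $H$ \cite{MP2,NS,BZ}. By the
Cauchy--Binet formula, $H=\sum_BN_B^2\prod_{i\notin B}\xi_i$, where the sum runs
over all bases. This is compactly supported. Theorem \ref{t:vac}, applied to
$\O H^g$, therefore decomposes the genus $g\geq1$ correlator of any polynomial
observable.

We have not treated twist fields that cannot be written as polynomials in the
$\xi_i$, nor non-abelian gauge groups. In the non-abelian case the light model
may itself be non-abelian, and the estimates of appendix \ref{a:proof} would have
to be extended to the loci where $W$-bosons are massless.

\appendix

\section{Two facts from toric geometry} \label{a:toric}

\begin{proof}[Proof of Lemma \ref{l:loc}]
The space $\M(\ell)$ is projective over the spectrum of its ring of invariants.
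It is therefore compact unless some non-empty D-flat set $J$ has $\ell_j\ge0$ for
all $j\in J$. For compactly supported $\xi^k$, such a set would give
$0=\sum_Jc_jd_j\ge\sum_Jc_jk_j>0$, which is impossible.

The torus that rescales the $n$ summands acts on $\M(\ell)$. Its fixed components
are labeled by those $B\in\B(\rv)$ with $\ell_j\ge0$ for all $j\in B$. Each is a
copy of $\prod_{j\in B}\P^{\ell_j}$ with generic isotropy of order $N_B$. The
Euler class of its normal bundle is the product of $\xi_i^{\ell_i+1}$ over the
$i\notin B$ with $\ell_i\ge0$. Thus eqn.~(\ref{eq:res}) is the localization
formula \cite{AB} for the equivariant integral of $\chi(\ell)f$.

If $\M(\ell)$ is compact and $f$ is a homogeneous polynomial, this integral is a
homogeneous polynomial in $\ep$, and its value at $\ep=0$ is the ordinary
integral. For general $f$ the residues are taken at points of size $O(\ep)$, so
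for small $\ep$ the Taylor series of $f$ can be integrated term by term.
\end{proof}

\begin{lemma}\label{l:vol}
Let $\Dv\ne0$, and let $\rv_+$ lie in an ultraviolet phase. Let $\rv_-$ be a
point off the walls such that $-\Dv\in\cone\Qv_B$ for all $B\in\B(\rv_-)$. Then
$\sum_{\B(\rv_-)}N_B<\sum_{\B(\rv_+)}N_B$.
\end{lemma}

\begin{proof}
We may assume that $\B(\rv_-)$ is non-empty, which implies $d>0$. Let
$v_i\in\R^d$ be spanning vectors whose linear relations are generated by
$\sum_id_iv_i=0$, $\nv\in L$. We use two facts from Gale duality
\cite[ch.~14]{CLS}. First, $N_B$ is a fixed multiple of the volume of the simplex
$S_B=\conv(0,v_i\,|\,i\notin B)$. Second, in any phase the cones over the $S_B$,
$B\in\B(\rv)$, are the maximal cones of a fan with support
$\cone(v_1,\ldots,v_n)$.

Each $S_B$ lies in $P_0=\conv(0,v_1,\ldots,v_n)$. Write $\Dv=\sum_ic_i\Qv_i$ with
$c_i=0$ for $i\notin B$. Since $\sum_i(1-c_i)\Qv_i=0$, there is a linear function
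$h_B$ with $h_B(v_i)=1-c_i$. The simplex $S_B$ is the part of its cone where
$h_B\le1$.

For $\rv_+$ all $c_i\ge0$, so $h_B\le1$ on $P_0$, and the simplices tile $P_0$.
For $\rv_-$ all $c_i\le0$, so $h_B\ge1$ on $P_1=\conv(v_1,\ldots,v_n)$, and the
simplices miss the interior of $P_1\subset P_0$. That interior is non-empty,
because $\Dv\ne0$ means that the $v_i$ lie on no affine hyperplane.
\end{proof}

\section{The instantons of the example} \label{a:inst}
In the orbifold phase of section \ref{s:ex} the only basis is $B=\{4,5\}$, and
$N_B=6$. The instantons that contribute to $\la\O_b\ra$ are $\nv=(-b,-j)$ with
$1\le j\le3b$. For these, $(d_i)=(-b,-b,-j,3b-j,2j)$. Using
$\sigma_1=-\frac13(\xi_4+\frac12\xi_5)$ and $\sigma_2=-\frac12\xi_5$ in
eqn.~(\ref{eq:res}), we find
\begin{equation}
\la\O_b\ra_\nv=\frac16\oint\frac{d\xi_4\,d\xi_5}{(2\pi i)^2}\,
\frac{\sigma_1^{3b}\,\sigma_2^{j-1}}{\xi_4^{3b-j+1}\,\xi_5^{2j}}
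=-\frac13\Big(\frac{-1}{27}\Big)^b\binom{3b}j\Big(\frac{-1}4\Big)^j .
\end{equation}
Multiplying by $q_1^{-b}q_2^{-j}$ and summing over $j$ gives
eqn.~(\ref{eq:exUV}).

\section{A proof of Theorem \ref{t:vac}} \label{a:proof}
We will sort the roots at $|\ep|=1$ into groups attached to the reliable vacua,
sum each group, and continue to $\ep=0$. The analysis of scales adapts ideas of
Szenes and Vergne \cite{SV} and of Gonz\'alez and Woodward \cite{GW}.

To prove that a statement holds for all $D(q)\geq D_0$, it suffices to show that
any sequence of data with $D(q)\to\infty$ has a subsequence on which it holds. We
therefore work with such sequences and pass to subsequences freely. The symbols
$O(1)$ and $o(1)$ refer to the sequence.

By the choice of the $m_i$, we can fix constants $0<2\eta<R$ with the following
property. If $|\ep|=1$, the charges $\Qv_B$ are independent, and $|\xi_i|\le2\eta$
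for $i\in B$, then
\begin{equation}\label{eq:eta}
2\eta<|\xi_j|<R\qquad\text{for all }j\notin B\text{ with }\Qv_j\in\Span\Qv_B .
\end{equation}
For a light set $J$, let $\Omega$ be the bounded convex set of $(\sigma',\ep)$
with $|\ep|<2$ and $|\xi_j|<2R$ for $j\in J$.

\subsection{The heavy fields}

\begin{lemma}\label{l:scale}
Fix $I$ and $J$ such that no $\Qv_i$ with $i\in I$ lies in $\Span\Qv_J$. Consider
a sequence of solutions $\xi^*$ of eqn.~(\ref{eq:heavy}) with $D(q)\to\infty$ and
$|\ep|\le1$. Suppose that $\xi^*_j=O(1)$ for $j\in J$ and $|\xi^*_i|\ge1$ for
$i\in I$. Then the following hold on a subsequence.
\begin{itemize}
\item[(a)] $\xi_i^*\to\infty$ for all $i\in I$.
\item[(b)] The solution extends to a holomorphic solution of
eqn.~(\ref{eq:heavy}) over any fixed ball in $(\sigma',\ep)$ that contains the
given points. On this extension $H_I\ne0$, and $\xi_i/\xi_i^*\to1$ uniformly for
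$i\in I$.
\item[(c)] The distance from $\rv+\sum_I\Qv_i\log|\xi^*_i|$ to any proper
subspace of $\Span\Qv_J$ spanned by light charges tends to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $I$ into the set $I_0$ where $\xi^*_i$ is bounded and non-empty sets
$I_1,\ldots,I_p$, such that $|\xi^*_i|$ is comparable to $\rho_k$ for $i\in I_k$.
Here $\rho_0=1$ and $\rho_k/\rho_{k-1}\to\infty$. Taking absolute values in
eqn.~(\ref{eq:heavy}) gives
\begin{equation}\label{eq:trop}
\rv+\sum_{i\in I}\Qv_i\log|\xi_i^*|
=\rv+\sum_{k=1}^p\Dv_{I_k}\log\rho_k+O(1)\ \in\ \Span\Qv_J .
\end{equation}
Since $D(q)\to\infty$, the vectors $\Dv_{I_1},\ldots,\Dv_{I_p}$ and $\Qv_J$ must
span $\R^u$. In particular, $u\le p+\rank\Qv_J$.

Let $V_k$ be the span of the charges in $J\cup I_0\cup\cdots\cup I_k$. If
$i\in I_k$ with $k\ge1$, then $\Qv_i\notin V_{k-1}$, since otherwise
$\xi^*_i=O(\rho_{k-1})$. Hence $u\ge p+\dim V_0\ge p+\rank\Qv_J$, and equality
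holds throughout. It follows that $V_0=\Span\Qv_J$, so $I_0$ is empty, which is
(a). It also follows that $\dim V_k/V_{k-1}=1$, and that the $\Dv_{I_k}$ restrict
to a basis of the dual of $L_I\otimes\R$.

If (c) failed for some subspace, eqn.~(\ref{eq:trop}) would keep $\rv$ at bounded
distance from the span of that subspace and the $\Dv_{I_k}$. This span has
dimension less than $u$, which contradicts $D(q)\to\infty$.

For (b), choose one field from each $I_k$ and call its mass $y_k$. At fixed
$\ep$, the variables $(\sigma',y_1,\ldots,y_p)$ are affine coordinates on $\C^u$.
For $i\in I_k$, the mass $\xi_i$ is a non-zero multiple of $y_k$ plus a linear
function of $y_1,\ldots,y_{k-1},\sigma',\ep$. Put $y_k=y_k^*\exp z_k$. Then
$\log(\xi_i/\xi_i^*)=z_k+o(1)$, uniformly for bounded $(z,\sigma',\ep)$. For $z$
in a small fixed polydisc, eqn.~(\ref{eq:heavy}) becomes
\begin{equation}
\sum_{k=1}^p\la\nv,\Dv_{I_k}\ra\,z_k=o(1),\qquad\nv\text{ in a basis of }L_I .
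\end{equation}
The matrix on the left is constant and invertible. The right side is holomorphic,
so its derivatives are also $o(1)$. The contraction principle gives a unique
solution in the polydisc. It is holomorphic in $(\sigma',\ep)$ and tends to zero
uniformly. The Jacobian of the system does not vanish there, and this is the
statement $H_I\ne0$.
\end{proof}

Any sequence of reliable vacua with a fixed heavy set satisfies the hypotheses of
the lemma. This proves part (i) of the theorem. It also shows that at large depth
the sheet of each reliable vacuum extends over $\Omega$, with $H_I\neq0$ and
$|\xi_i|>R$ for $i\in I$.

\subsection{Summing one group of roots}
Fix $|\ep|=1$, a reliable vacuum $\sh$, and $B\in\B(\re)$. The $\xi_j$ with
$j\in B$ are coordinates on the sheet. Let $U(\sh,B)$ be the polydisc where they
satisfy $|\xi_j|\le\eta$. A point of $U(\sh,B)$ is a root precisely when $\xi_B$
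has no zero component and
\begin{equation}\label{eq:light}
\prod_{j\in B}\xi_j^{d_j}=g^\nv\quad\text{for all }\nv\in\Lambda,
\qquad g^\nv=\qe^\nv\prod_{j\in J\setminus B}\xi_j^{-d_j}.
\end{equation}
By eqn.~(\ref{eq:eta}), $g^\nv$ is holomorphic and nowhere zero on the polydisc
of radius $2\eta$.

The map $\nv\mapsto(d_j)_{j\in B}$ embeds $\Lambda$ in $\Z^B$ with index $N_B$.
The character $g$ therefore has $N_B$ holomorphic extensions
$\gamma=(\gamma_j)_{j\in B}$ to $\Z^B$, and eqn.~(\ref{eq:light}) says that
$\xi_B=\gamma(\xi_B)$ for exactly one of them. Write $\re=\sum_Bc_j\Qv_j$. Then
$\log|\gamma_j|=-c_j+O(1)$, and $c_j\to+\infty$ by Lemma \ref{l:scale}(c). Thus
$\gamma$ and its derivatives tend to zero uniformly on $U(\sh,B)$, and each
$\gamma$ has exactly one fixed point there. So $U(\sh,B)$ contains $N_B$ roots.

The determinant in $H$ is the Jacobian of the logarithms of the root equations.
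By the Schur complement formula it is the product of the determinant in $H_I$ and
the Jacobian of $\sum_Bd_j\log(\xi_j/\gamma_j)$ along the sheet, taken with
respect to $\sigma'$. Passing from a basis of $\Lambda$ to the basis of $\Z^B$,
in both the equations and the coordinates, gives a factor $N_B^2$. At a root,
therefore,
\begin{equation}\label{eq:schur}
H=N_B^2\,H_I\,\det(1-\partial\gamma)\prod_{j\in J\setminus B}\xi_j .
\end{equation}

Put $\psi=\O/(H_I\prod_{J\setminus B}\xi_j)$. Deform eqn.~(\ref{eq:Y}) according
to eqn.~(\ref{eq:res}), and collect the terms labeled by $B$. We may take the
contour to be $|\xi_j|=\eta$, and only instantons with $d_j\ge0$ for all $j\in B$
contribute. Averaging over $\gamma$ projects $\Z^B$ onto $\Lambda$, so the
geometric series gives
\begin{align}
\sum_{\nv\in\Lambda}\frac1{N_B}\oint\psi\,g^\nv
\prod_{j\in B}\frac{d\xi_j}{2\pi i\,\xi_j^{d_j+1}}
&=\frac1{N_B^2}\sum_\gamma\oint\psi
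\prod_{j\in B}\frac{d\xi_j}{2\pi i\,(\xi_j-\gamma_j)}\nonumber\\
&=\frac1{N_B^2}\sum_\gamma
\frac{\psi}{\det(1-\partial\gamma)}\bigg|_{\xi_B=\gamma}
=\sum_{\text{roots in }U(\sh,B)}\frac\O H .\label{eq:group}
\end{align}
The second equality is the multidimensional Lagrange formula \cite{Good}, and the
third is eqn.~(\ref{eq:schur}). Once $|\gamma_j|\le\eta/2$, the series is
dominated by a convergent geometric series, uniformly for $|\ep|=1$.

\subsection{Every root lies in exactly one group}
Take a sequence of roots with $|\ep|=1$. On a subsequence, the fields divide into
a set $J$ whose masses converge and a set $I$ whose masses tend to infinity. No
charge in $I$ lies in $\Span\Qv_J$, so Lemma \ref{l:scale} applies. Evaluating
the extension in part (b) at $(\sigma',\ep)=(0,0)$ gives a reliable vacuum $\sh$
whose sheet contains the root.

Let $B\subset J$ consist of the fields with $\xi_j\to0$. Their charges are
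independent, by the choice of the $m_i$. The root equations give
\begin{equation}
\re=-\sum_{j\in B}\Qv_j\log|\xi_j|+O(1).
\end{equation}
By Lemma \ref{l:scale}(c), $\Qv_B$ must span $\Span\Qv_J$. The coefficients tend
to $+\infty$, so $B\in\B(\re)$, and the root eventually lies in $U(\sh,B)$.

The sets $U(\sh,B)$ are disjoint. A point of one of them determines $I$, as the
fields with $|\xi_i|>R$, and it determines $B$, as the fields with
$|\xi_j|\le\eta$. If two sheets with the same $I$ meet, they agree near that
point because $H_I\ne0$. They then agree on all of $\Omega$, and so they belong
to the same vacuum. This proves part (iii).

\subsection{Removing the masses}
Adding up eqn.~(\ref{eq:group}) over all groups, we find that for $|\ep|=1$
\begin{equation}
\sum_{\text{roots}}\frac\O H=\sum_{\sh\ \text{reliable}}\ \sum_{\nv\in\Lambda}
\left\la\frac{\O\,\qe^\nv}{H_I}\right\ra_\nv^{\text{light}}(\ep).
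\end{equation}
Each term on the right is holomorphic for $0<|\ep|\le1$, since the points
$\xi_B=0$ stay in $\Omega$. It is holomorphic at $\ep=0$ by Lemma \ref{l:loc}. By
the maximum principle, the series converges absolutely and uniformly on the
closed unit disc.

For generic $q$, the left side equals the rational function $T(\O;q,\ep)$ at all
but finitely many points of the unit circle. After clearing denominators, the two
sides agree on the circle, and hence on the disc. So $T$ is regular at $\ep=0$,
and its value there is given by eqn.~(\ref{eq:main}). The points $q$ for which we
have shown this are Zariski dense, so $T(\O;q,0)$ is a well-defined rational
function. This proves part (ii).

\subsection{The ultraviolet phases}
Suppose that $\rv$ lies in an ultraviolet phase $\K$, and that there is a
sequence of non-zero reliable populated vacua with $D(q)\to\infty$. In the
notation of Lemma \ref{l:scale} we have $p\ge1$, and eqn.~(\ref{eq:trop}) gives
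\begin{equation}
\rv+\Dv\log\rho_p=\re+\Dv_J\log\rho_p
+\sum_{k<p}\Dv_{I_k}\log\frac{\rho_p}{\rho_k}+O(1).
\end{equation}
Since $\re\in\cone\Qv_J$, the right side stays at bounded distance from the cone
generated by the charges in $V_{p-1}$. That cone is a wall. On the other hand,
$\K$ contains the open ball of radius $D(q)$ about $\rv$, and $\K+t\Dv\subset\K$
for $t\ge0$. The left side is therefore at distance at least $D(q)$ from every
wall. This contradiction proves part (iv). \qed

\end{document}
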